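\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cL}{\mathcal L}
\newcommand{\bs}{\mathbf s}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bc}{\mathbf c}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[L\'evy constants and low complexity]{Continued fractions of low complexity with a prescribed L\'evy constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a<b$ be positive integers and let $f(\theta)$ be the L\'evy constant of the mechanical continued fractions of slope $\theta$ over $\{a,b\}$. Bugeaud, Kim and Lee proved that $f$ is continuous and increasing, so that every L\'evy constant is attained by a periodic or a Sturmian continued fraction. We prove that $f$ is bi-Lipschitz and find both optimal constants. We also give an exact formula for $f$, which determines its regularity at every point. We then dispense with the periodic continued fractions: the L\'evy constants of aperiodic continued fractions of complexity at most $n+2$ form exactly the interval $(\log((1+\sqrt5)/2),+\infty)$, and those of quasi-Sturmian continued fractions over $\{a,b\}$ form exactly the interval $(f(0),f(1))$.
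\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\alpha$ be an irrational real number with convergents $P_n/Q_n$. When it exists and is finite, the limit
$$
\cL(\alpha)=\lim_{n\to\infty}\frac1n\log Q_n
$$
is the \emph{L\'evy constant} of $\alpha$. By classical theorems of Khintchine and L\'evy, it equals $\pi^2/(12\log 2)$ for almost all $\alpha$. For an infinite word $\bw=w_1w_2\ldots$ over the positive integers, we write $[0;\bw]=[0;w_1,w_2,\ldots]$ and $\cL(\bw)=\cL([0;\bw])$. For a nonempty finite word $w=w_1\ldots w_m$, of length $|w|=m$, put
$$
M(w)=\mat{w_1}110\cdots\mat{w_m}110,\quad T(w)=\Tr\, M(w),\quad \Delta(w)=T(w)^2-4(-1)^m .
$$
The larger eigenvalue $\Lambda(w)$ of $M(w)$ is a real quadratic unit of norm $(-1)^m$. Jager and Liardet \cite{JL} showed that the periodic word $\overline w=www\ldots$ satisfies
\begin{equation}\label{eq:JL}
\cL(\overline w)=\frac{\log\Lambda(w)}{|w|}.
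\end{equation}
We set $\ell_a=\cL(\overline a)=\log((a+\sqrt{a^2+4})/2)$. The smallest L\'evy constant is $\ell_1=\log\varphi$, where $\varphi=(1+\sqrt5)/2$. Every $\ell\ge\ell_1$ is a L\'evy constant by a theorem of Faivre \cite{Fa}, and even that of a transcendental number by a theorem of Baxa \cite{Ba}. Wu \cite{Wu} proved that the numbers \eqref{eq:JL} are dense in $[\ell_1,+\infty)$.

One may ask how simple a continued fraction with a prescribed L\'evy constant can be. Let $p(n,\bw)$ count the factors of length $n$ of $\bw$. If $\bw$ is \emph{aperiodic}, that is, not ultimately periodic, then $p(n,\bw)\ge n+1$ for all $n\ge1$. An aperiodic word is \emph{Sturmian} if equality always holds, and \emph{quasi-Sturmian} if $p(n,\bw)-n$ is bounded.

Let $U,V$ be nonempty finite words, let $0\le\theta\le1$ and let $\rho$ be real. We denote by $\bs_{\theta,\rho}(U,V)$ the infinite concatenation whose $n$-th block, for $n\ge1$, is $U$ or $V$ according as
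$$
\lfloor n\theta+\rho\rfloor-\lfloor(n-1)\theta+\rho\rfloor
$$
is $0$ or $1$. Fractions are always written in lowest terms, and $w_{p/q}(U,V)$ is the word formed by the first $q$ blocks of $\bs_{p/q,0}(U,V)$. It has $q-p$ blocks $U$ and $p$ blocks $V$. When $U=a$ and $V=b$ are letters with $a<b$, we omit them from the notation. Then $\bs_{\theta,\rho}$ is the \emph{mechanical word} of slope $\theta$ and intercept $\rho$, which is Sturmian for irrational $\theta$, and $w_{p/q}$ is a \emph{Christoffel word}.

Bugeaud, Kim and Lee \cite{BKL} showed that every quasi-Sturmian word has a L\'evy constant, which for a Sturmian word over $\{a,b\}$ depends only on the slope. Their main theorem says that the function
$$
f(\theta)=\cL(\bs_{\theta,0})
$$
maps $[0,1]$ onto $[\ell_a,\ell_b]$. They proved that $f$ is continuous and increasing, and raised the question of its finer regularity. Our first result is the sharp quantitative form of their theorem.

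\begin{thm}\label{thm:lip}
Let $1\le a<b$ be integers and put
$$
\kappa_\pm=\pm2\log\left(\frac{a+b}{2\sqrt{ab}}\pm\frac{b-a}{2\sqrt{ab+4}}\right).
$$
For $0\le\theta<\theta'\le1$, we have
$$
0<\kappa_-\le\frac{f(\theta')-f(\theta)}{\theta'-\theta}\le\kappa_+ .
$$
Both constants are optimal: they are the left and right derivatives of $f$ at $1/2$.
\end{thm}

In particular, the correspondence between slopes and L\'evy constants preserves null sets and Hausdorff dimension. Our second result determines $f$ and its regularity at each point.

\begin{thm}\label{thm:formula}
Let $1\le a<b$ be integers. For $0<p/q<1$, put
$$
J(p/q)=q\log\left(1+\frac{(-1)^q(b-a)^2}{\Delta(w_{p/q})}\right).
$$
\begin{enumerate}
\item[(i)] The numbers $J(p/q)$ are real and absolutely summable, and for $0\le\theta\le1$,
\begin{equation}\label{eq:formula}
f(\theta)=\ell_a+\theta\log\left(1+\frac{b-a}{\sqrt{a^2+4}}\right)+\sum_{0<p/q<\theta}\Bigl(\theta-\frac pq\Bigr)J(p/q).
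\end{equation}
Thus $f$ is differentiable at $\theta\in(0,1)$ if and only if $\theta$ is irrational, and there is no interval on which $f$ is convex or concave.
\item[(ii)] Let $\theta\in(0,1)$ be irrational, with convergents $p_k/q_k$, and put $\beta=\limsup_{k}(\log q_{k+1})/q_k\in[0,+\infty]$. The supremum of the exponents $\tau$ such that
$$
f(\theta+x)=f(\theta)+xf'(\theta)+O(|x|^\tau)\qquad(x\to0)
$$
is equal to $1+2f(\theta)/\beta$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:formula} has forerunners in the work of McShane and Rivin \cite{MR} on the length norm of a hyperbolic punctured torus; see also \cite{SV}. The corners of that norm were computed by Hines \cite{Hi} and Gaster \cite{Ga}, and we follow Hines in computing one-sided derivatives along Farey neighbours. Its flatness in irrational directions was studied by Doan, Li and Nguyen and by O'Sullivan; see \cite[Section 5.3]{OS}. An exponent similar to that in (ii) appears in Kwon's study \cite{Kw} of a devil's staircase. In our setting the matrices $M(a)$, $M(b)$ have determinant $-1$ and convexity is lost. We use instead a series for $f'$, given in Proposition \ref{prop:series}.

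Since $f$ is injective, the Sturmian words over $\{a,b\}$ miss the dense set of values $f(p/q)$, which are attained in \cite{BKL} by periodic words. We show that every $\ell>\ell_1$ is attained by an aperiodic word having at most one more factor of each length than a Sturmian word.

\begin{thm}\label{thm:n2}
Let $\ell>\log\varphi$. If $b=2^t+1$ with $t$ odd and sufficiently large, then there is an irrational $\theta$ such that $\cL(\bs_{\theta,0}(1,bb))=\ell$. For every $k\ge2$, the set of L\'evy constants of aperiodic words $\bw$ with
$$
p(n,\bw)\le n+k\qquad(n\ge1)
$$
is exactly $(\log\varphi,+\infty)$.
\end{thm}

The alphabet can also be prescribed, at the cost of a larger additive constant.

\begin{thm}\label{thm:ab}
Let $1\le a<b$ be integers. The set of L\'evy constants of quasi-Sturmian words over $\{a,b\}$ is exactly $(\ell_a,\ell_b)$. Moreover, there is $C=C(a,b)$ such that each $\ell$ in this interval is the L\'evy constant of an aperiodic word $\bw$ over $\{a,b\}$ with
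$$
p(n,\bw)\le n+\frac{C}{\min\{\ell-\ell_a,\ \ell_b-\ell\}}\qquad(n\ge1).
$$
\end{thm}

The continued fractions that we construct for Theorems \ref{thm:n2} and \ref{thm:ab} are transcendental, by \cite{ADQZ}. We do not know whether the last assertion of Theorem \ref{thm:n2} holds for $k=1$. Only countably many values of $\ell$ are in doubt; see Remark \ref{rem:open}.

Section \ref{sec:words} collects facts about the words $\bs_{\theta,\rho}(U,V)$, and Section \ref{sec:series} establishes the series for $f'$. Theorems \ref{thm:lip} and \ref{thm:formula} are proved in Section \ref{sec:reg}. Theorems \ref{thm:n2} and \ref{thm:ab} are proved in Section \ref{sec:aper}, where rational slopes are ruled out by congruences.

\section{Morphic images of mechanical words}\label{sec:words}

In this section $U,V$ are nonempty words over the positive integers. We often use the fact that two continued fractions whose first $n$ partial quotients agree differ by $O(\varphi^{-2n})$.

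\begin{lem}\label{lem:cont}
Write $\bs_{\theta,\rho}(U,V)=w_1w_2\ldots$ and let $G(\theta,\rho)$ be the sum of the numbers $\log[w_i;w_{i+1},\ldots]$ over the positions $i$ of the first block. Then $\bs_{\theta,\rho}(U,V)$ has the L\'evy constant
$$
f_{U,V}(\theta)=\frac1{(1-\theta)|U|+\theta|V|}\int_0^1G(\theta,x)\,dx,
$$
and $f_{U,V}$ is continuous on $[0,1]$.
\end{lem}

\begin{proof}
The product of the numbers $[w_i;w_{i+1},\ldots]$ for $1\le i\le m$ lies between $Q_m$ and $2Q_m$. Deleting the first block replaces $\rho$ by $\rho+\theta$. Hence, if $m$ is the total length of the first $n$ blocks, then
$$
\log Q_m=\sum_{j=0}^{n-1}G(\theta,\rho+j\theta)+O(1),\qquad m=n\bigl((1-\theta)|U|+\theta|V|\bigr)+O(1).
$$
The first $N$ blocks determine $G$ up to $O(\varphi^{-2N})$, so $G(\theta,\cdot)$ is a uniform limit of $1$-periodic step functions. For irrational $\theta$, the formula follows from the equidistribution of $(j\theta)$ modulo $1$. For $\theta=p/q$, it holds because $G(\theta,\cdot)$ is constant on each interval $[i/q,(i+1)/q)$. Finally, $G$ is bounded and $G(\cdot,x)$ is continuous at $\theta$ whenever $x\notin\Z+\theta\Z$. Dominated convergence gives the continuity of $f_{U,V}$.
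\end{proof}

The next two lemmas are standard.

\begin{lem}\label{lem:compl}
Let $\theta$ be irrational and $\bw=\bs_{\theta,\rho}(U,V)$. Then $p(n,\bw)\le n+|U|+|V|-1$ for $n\ge1$. If some letter occurs in $U$ and in $V$ in different proportions, then $\bw$ is aperiodic.
\end{lem}

\begin{proof}
For the bound we may assume that the $|U|+|V|$ letters of $UV$ are distinct, since identifying letters does not increase the complexity. Call a factor special if it has more than one extension to the right by a letter. A special factor of $\bw$ stops at the end of a block and has two extensions, and the blocks that it meets form a special factor of the underlying Sturmian word. That word has one special factor of each length, and each is a suffix of the next. Hence $\bw$ has at most one special factor of each length, so $p(n+1,\bw)\le p(n,\bw)+1$. The last assertion holds because the letter in question has irrational frequency in $\bw$.
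\end{proof}

Let $K(w)$ be the denominator of $[0;w]$, with $K(w)=1$ for the empty word.

\begin{lem}\label{lem:K}
For finite words $u,v$ and letters $x<y$, we have
$$
\frac{y+2}{x+2}\le\frac{K(uyv)}{K(uxv)}\le\frac yx .
$$
\end{lem}

\begin{proof}
The upper left entry of $M(u)M(x)M(v)$ is $K(uxv)=K(u)K(v)(x+z)$, where $z\in[0,2]$ does not depend on $x$.
\end{proof}

Fractions $p/q$ and $p'/q'$ in $[0,1]$ are \emph{neighbours} if $|pq'-p'q|=1$. Every pair of neighbours is reached from $(0/1,1/1)$ by repeatedly replacing one member by the mediant. For neighbours $p/q<p'/q'$, we have the standard factorization \cite[Theorem 2.4.1]{Re}
\begin{equation}\label{eq:fact}
w_{(p+p')/(q+q')}(U,V)=w_{p/q}(U,V)\,w_{p'/q'}(U,V).
\end{equation}
The following lemma rests on the classical invariance of the commutator under Nielsen transformations. Put
$$
\iota(U,V)=\frac{\det\bigl(M(UV)-M(VU)\bigr)}{\det M(UV)},
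$$
and note that $\iota(a,b)=(b-a)^2$.

\begin{lem}\label{lem:comm}
Let $r,r'$ be neighbours, $W=M(w_r(U,V))$ and $X=M(w_{r'}(U,V))$. Let $\Lambda>\Lambda'$ be the eigenvalues of $W$, and let $(x_{ij})$ be the matrix of $X$ in a basis of corresponding eigenvectors, chosen to be Galois conjugate in $\Q(\Lambda)^2$. Then
$$
(\Lambda-\Lambda')^2x_{12}x_{21}=\iota(U,V)\det W\det X .
$$
In particular, $\iota(U,V)$ is, up to sign, the norm of an element of $\Q(\Lambda)$.
\end{lem}

\begin{proof}
The quotient $\det(YZ-ZY)/\det(YZ)$ is symmetric in $Y,Z$, and is unchanged when $(Y,Z)$ is replaced by $(Y,YZ)$ or by $(YZ,Z)$. By \eqref{eq:fact}, its value at $(W,X)$ is $\iota(U,V)$. In the chosen basis we find $\det(WX-XW)=(\Lambda-\Lambda')^2x_{12}x_{21}$. Since $X$ is rational, $x_{21}$ is the conjugate of $x_{12}$, so this determinant is minus the norm of $(\Lambda-\Lambda')x_{12}$.
\end{proof}

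\section{A series for the derivative}\label{sec:series}

In Sections \ref{sec:series} and \ref{sec:reg} we fix $a<b$ and put $d=b-a$. Implied constants may depend on $a$ and $b$. For $z,t\in[0,1]$, set
$$
H(z,t)=(a+z)(b+t)+1,\qquad h(z)=H(z,z),
$$
$$
\psi(z,t)=\log\frac{H(t,z)}{H(z,t)},\qquad \psi(z,\infty)=\log\frac{b+z}{a+z}.
$$
Since $H(t,z)-H(z,t)=d(t-z)$, the number $\psi(z,t)$ has the sign of $t-z$, and
\begin{equation}\label{eq:psi}
\frac{d|t-z|}{h(\max\{z,t\})}\le|\psi(z,t)|\le\frac{d|t-z|}{h(\min\{z,t\})}.
\end{equation}
Since $h(z)h(t)-H(z,t)H(t,z)=(t-z)^2$, we have
\begin{equation}\label{eq:dpsi}
-\frac{\partial\psi}{\partial z}(z,t)=\frac{d\,h(t)}{H(z,t)H(t,z)}\ge\frac d{h(z)},
\end{equation}
and the lower bound also holds for $t=\infty$. Finally, $2\le a+b\le ab+1$ gives $0<h'\le h$, so that
\begin{equation}\label{eq:h}
h(t)/h(z)\le e^{|t-z|}.
\end{equation}

For an infinite word $\bu$ over $\{a,b\}$, let $\xi=[0;\bu]$ have convergents $\xi_m=P_m/Q_m$, with $\xi_{-1}=\infty$ and $\xi_0=0$. Define
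$$
\Phi(\bu)=\sum_{m\ge-1}\psi(\xi,\xi_m).
$$
The term of index $m$ is $O(\varphi^{-2m})$ and $\partial\psi/\partial z$ is bounded. Hence, if $\bu$ and $\bv$ have the same first $N$ letters, then
\begin{equation}\label{eq:holder}
\Phi(\bu)-\Phi(\bv)=O\bigl((N+1)\varphi^{-2N}\bigr).
\end{equation}
For irrational $\theta$, let $\bc_\theta=\bs_{\theta,\theta}=c_1c_2\ldots$ be the characteristic word of slope $\theta$.

\begin{prop}\label{prop:series}
For $0\le\theta\le1$, we have $f(\theta)=\ell_a+\int_0^\theta\Phi(\bc_t)\,dt$.
\end{prop}

\begin{proof}
Put $g_N(\bu)=\log[u_1;u_2,\ldots,u_N]$ and $f_N(\theta)=\int_0^1g_N(\bs_{\theta,\rho})\,d\rho$. By Lemma \ref{lem:cont} and its proof, $f_N$ is continuous and tends to $f$. As a function of $\rho\in\mathbb R/\Z$, the integrand is constant on the arcs cut out by the points $-n\theta$, $0\le n\le N$. As long as $\theta$ meets no fraction of denominator at most $N$, these points stay distinct and the values on the arcs do not change. So $f_N$ is piecewise affine, and $f_N'(\theta)$ is the sum over $n$ of $n$ times the jump of the integrand at $\rho=-n\theta$.

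Let $\theta$ be irrational and $n\ge1$. The definition of mechanical words gives
$$
\bs_{\theta,-n\theta}=c_{n-1}\ldots c_1\,ba\,\bc_\theta,\qquad
\lim_{\rho\uparrow-n\theta}\bs_{\theta,\rho}=c_{n-1}\ldots c_1\,ab\,\bc_\theta .
$$
Therefore
$$
f_N'(\theta)=\sum_{n=1}^Nn\bigl(g_N(c_{n-1}\ldots c_1ba\,\bc_\theta)-g_N(c_{n-1}\ldots c_1ab\,\bc_\theta)\bigr).
$$
The $n$-th term is $O(n\varphi^{-2n})$, uniformly in $N$ and $\theta$. Thus $f_N'(\theta)$ converges boundedly to $\sum_{n\ge1}n\log(x_n/y_n)$, where, with $\xi=[0;\bc_\theta]$,
$$
x_1=b+\frac1{a+\xi},\quad y_1=a+\frac1{b+\xi},\quad x_{n+1}=c_n+\frac1{x_n},\quad y_{n+1}=c_n+\frac1{y_n}.
$$
It remains to identify this sum with $\Phi(\bc_\theta)$. By induction, $x_1\cdots x_{m+1}=Q_mx_1+P_m$ for $m\ge-1$, and likewise for the $y_n$. As $x_1+t=H(\xi,t)/(a+\xi)$ and $y_1+t=H(t,\xi)/(b+\xi)$, we get
$$
\sum_{n=1}^{m+1}\log\frac{x_n}{y_n}=\log\frac{b+\xi}{a+\xi}-\psi(\xi,\xi_m).
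$$
Since $\psi(\xi,\xi_m)\to0$, it follows that $\sum_{n>m+1}\log(x_n/y_n)=\psi(\xi,\xi_m)$. Summing over $m\ge-1$ completes the proof.
\end{proof}

\begin{lem}\label{lem:jump}
There are a constant $\gamma$ and an absolutely summable family $j(r)$, indexed by $r\in\Q\cap(0,1)$, such that
$$
f(\theta)=\ell_a+\gamma\theta+\sum_{r<\theta}(\theta-r)j(r)\qquad(0\le\theta\le1).
$$
\end{lem}

\begin{proof}
For irrational $\theta$, put $\Phi_N(\theta)=\Phi(c_1\ldots c_N\overline a)$. Then $\Phi_0$ is constant, and $\Phi_N-\Phi_{N-1}$ is a step function which jumps only at fractions of denominator at most $N+1$. By \eqref{eq:holder}, its supremum norm is $O(N\varphi^{-2N})$, so the absolute values of its jumps add up to $O(N^3\varphi^{-2N})$. Summing over $N$, we obtain $\Phi(\bc_\theta)=\gamma+\sum_{r<\theta}j(r)$ with $\sum|j(r)|<\infty$. Now apply Proposition \ref{prop:series}.
\end{proof}

\section{Proofs of Theorems \ref{thm:lip} and \ref{thm:formula}}\label{sec:reg}

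By Lemma \ref{lem:jump}, $f$ has one-sided derivatives $f'_\pm$ everywhere. We first deduce the theorems from the next two lemmas, whose proofs occupy the rest of the section.

\begin{lem}\label{lem:corner}
For every rational $r\in(0,1)$, we have $f'_+(r)-f'_-(r)=J(r)$. Moreover,
$$
f'_+(0)=\log\Bigl(1+\frac d{\sqrt{a^2+4}}\Bigr),\qquad f'_\pm(1/2)=\kappa_\pm .
$$
\end{lem}

\begin{lem}\label{lem:ext}
Every infinite word $\bu$ over $\{a,b\}$ satisfies $\Phi(\overline{ab})\le\Phi(\bu)\le\Phi(\overline{ba})$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
The word $\bc_\theta$ tends to $\overline{ab}$ as $\theta\uparrow1/2$, and to $\overline{ba}$ as $\theta\downarrow1/2$. By \eqref{eq:holder}, Proposition \ref{prop:series} and Lemma \ref{lem:corner},
$$
\Phi(\overline{ab})=f'_-(1/2)=\kappa_-,\qquad\Phi(\overline{ba})=f'_+(1/2)=\kappa_+ .
$$
The two bounds now follow from Proposition \ref{prop:series} and Lemma \ref{lem:ext}. The inequality $\kappa_->0$ is equivalent to
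$$
\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a}<\sqrt{\frac{ab}{ab+4}},
$$
that is, after squaring, to $a+b<(ab+2)\sqrt{ab}$. This holds since $a+b\le ab+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Lemmas \ref{lem:jump} and \ref{lem:corner} give \eqref{eq:formula} and the summability. The number $J(p/q)$ is positive for even $q$ and negative for odd $q$, and both kinds of fractions are dense. This proves (i).

For (ii), recall from \eqref{eq:JL} that $\Lambda(w_{p/q})=e^{qf(p/q)}\ge\varphi^q$. Hence
\begin{equation}\label{eq:Jsize}
|J(p/q)|\asymp q\,e^{-2qf(p/q)}.
\end{equation}
By \eqref{eq:formula}, the remainder $R(x)=f(\theta+x)-f(\theta)-xf'(\theta)$ satisfies
$$
|R(x)|\le|x|\sum_{|p/q-\theta|\le|x|}|J(p/q)| .
$$
So the supremum is at least $1$. Suppose that $\beta<\infty$ and fix a small $\varepsilon>0$. Since $|\theta-p_k/q_k|>1/(2q_kq_{k+1})$, while $|\theta-p/q|\ge1/(2q^2)$ for all other fractions, we have $|\theta-p/q|\gg_{\theta,\varepsilon}e^{-(\beta+\varepsilon)q}$. For small $x$, the fractions in the last sum therefore satisfy
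$$
q\ge\frac{\log(1/|x|)}{\beta+\varepsilon}-O_{\theta,\varepsilon}(1),\qquad f(p/q)\ge f(\theta)-\varepsilon .
$$
By \eqref{eq:Jsize}, that sum is $O_{\theta,\varepsilon}(|x|^{2(f(\theta)-2\varepsilon)/(\beta+\varepsilon)})$. Thus the supremum is at least $1+2f(\theta)/\beta$.

Conversely, let $0<\beta'<\beta$. There are infinitely many $r=p/q$ with $|\theta-r|\le x$, where $x=e^{-\beta'q}$. Every other fraction in $[r-x,r+x]$ has denominator at least $e^{\beta'q}/q$. By \eqref{eq:formula} and \eqref{eq:Jsize}, as $q\to\infty$,
$$
|f(r+x)-2f(r)+f(r-x)|=(1+o(1))\,x|J(r)|=x^{1+2f(\theta)/\beta'+o(1)} .
$$
If the exponent $\tau\geq 1$ is admissible, the left side is $O(x^\tau)$. Hence $\tau\le1+2f(\theta)/\beta'$, and we let $\beta'$ tend to $\beta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:corner}]
Write $r=p/q$ as the mediant of neighbours $r_-<r_+$, where $r_\pm=p_\pm/q_\pm$. Put $X=M(w_{r_-})$, $Y=M(w_{r_+})$ and $W=XY=M(w_r)$. Let $(x_{ij})$ and $(y_{ij})$ be the matrices of $X$ and $Y$ in the basis of Lemma \ref{lem:comm}.

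By \eqref{eq:fact}, the Christoffel word of slope $r_n=(np+p_+)/(nq+q_+)$ has matrix $W^nY$. Its trace $y_{11}\Lambda^n+y_{22}\Lambda'^n$ tends to $+\infty$. So $y_{11}>0$, and \eqref{eq:JL} gives
$$
f(r_n)-f(r)=\frac{n\log\Lambda+\log y_{11}+o(1)}{nq+q_+}-\frac{\log\Lambda}q,\qquad r_n-r=\frac1{q(nq+q_+)} .
$$
The matrices $XW^n$ are treated in the same way, and we obtain
\begin{equation}\label{eq:onesided}
f'_+(r)=q\log y_{11}-q_+\log\Lambda,\qquad f'_-(r)=q_-\log\Lambda-q\log x_{11}.
\end{equation}
The difference is $q\log(x_{11}y_{11}/\Lambda)$. From $Y=X^{-1}W$ and Lemma \ref{lem:comm}, we get
$$
\frac{x_{11}y_{11}}\Lambda=\frac{x_{11}x_{22}}{\det X}=1+\frac{x_{12}x_{21}}{\det X}=1+\frac{(-1)^qd^2}{\Delta(w_r)} .
$$
This proves the first assertion.

For the others we use $y_{11}=(\Tr(WY)-\Lambda'\,\Tr\,Y)/(\Lambda-\Lambda')$ and the analogous formula for $x_{11}$. The first formula in \eqref{eq:onesided} also holds for $r=0$, with $W=M(a)$, $Y=M(b)$ and $q=q_+=1$. In that case
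$$
\frac{y_{11}}\Lambda=\frac{b+2/\Lambda}{\sqrt{a^2+4}}=1+\frac d{\sqrt{a^2+4}} .
$$
For $r=1/2$, we have $q_\pm=1$ and
$$
y_{11}=\frac{b\Lambda+a}{\sqrt{ab(ab+4)}},\quad x_{11}=\frac{a\Lambda+b}{\sqrt{ab(ab+4)}},\quad \Lambda^{\pm1/2}=\frac{\sqrt{ab+4}\pm\sqrt{ab}}2 .
$$
Substituting in \eqref{eq:onesided} gives $f'_\pm(1/2)=\kappa_\pm$.
\end{proof}

\begin{exam}
Let $a=1$ and $b=2$. Then $T(w_{1/2})=4$ and $T(w_{1/3})=6$, so that $J(1/2)=2\log(13/12)$ and $J(1/3)=3\log(39/40)$. The optimal constants are $\kappa_-\approx0.310$ and $\kappa_+\approx0.470$.
\end{exam}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
The terms of the series $\Phi(\bu)$ alternate in sign. For $m\ge1$, we have $Q_{m+1}\ge Q_m+1$ and $Q_{m+1}|\xi-\xi_{m+1}|<Q_m|\xi-\xi_m|$. Hence \eqref{eq:psi} and \eqref{eq:h} give
$$
\frac{|\psi(\xi,\xi_{m+1})|}{|\psi(\xi,\xi_m)|}\le\frac{Q_m}{Q_{m+1}}\,e^{|\xi_m-\xi_{m+1}|}\le\Bigl(1-\frac1{Q_{m+1}}\Bigr)e^{1/Q_{m+1}}<1 .
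$$
So, for $n\ge1$, the tail $\sum_{m\ge n}\psi(\xi,\xi_m)$ lies between $0$ and its first term.

Let $\bu,\bv$ be words which first differ at position $n$, with $u_n=a$ and $v_n=b$, and suppose that one of them is $\overline{ab}$ or $\overline{ba}$. We claim that
\begin{equation}\label{eq:claim}
(-1)^n\bigl(\Phi(\bu)-\Phi(\bv)\bigr)\ge0 .
\end{equation}
This implies the lemma, since the letter $a$ occupies the odd positions of $\overline{ab}$ and the even positions of $\overline{ba}$.

Put $\xi=[0;\bu]$ and $\zeta=[0;\bv]$. These numbers share the $n+1$ convergents $\xi_{-1},\ldots,\xi_{n-1}$. We have $\xi_n<\xi<\zeta<\xi_{n-1}$ for even $n$, and the reverse order for odd $n$. In $\Phi(\bv)$, the tail starting at index $n$ has sign $(-1)^{n+1}$, so its contribution to \eqref{eq:claim} is nonnegative. We apply \eqref{eq:dpsi} to the first $n+1$ terms of both series and \eqref{eq:psi} to the tail of $\Phi(\bu)$, and find
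$$
(-1)^n\bigl(\Phi(\bu)-\Phi(\bv)\bigr)\ge\frac{(n+1)\,d\,|\xi-\zeta|}{h(\max\{\xi,\zeta\})}-\frac{d\,|\xi-\xi_n|}{h(\min\{\xi,\xi_n\})} .
$$
It is thus enough to show that
\begin{equation}\label{eq:two}
\frac{|\xi-\xi_n|}{|\xi-\zeta|}\cdot\frac{h(\max\{\xi,\zeta\})}{h(\min\{\xi,\xi_n\})}\le n+1 .
\end{equation}

Let $x=[0;u_{n+1},u_{n+2},\ldots]$ and $y=[0;v_{n+1},v_{n+2},\ldots]$. Among the numbers $[0;\bw]$ with $\bw$ over $\{a,b\}$, the least is $[0;\overline{ba}]$ and the greatest is $\omega=[0;\overline{ab}]$, which satisfies $a\omega(b+\omega)=b$. By assumption, either $x$ is the least or $y$ is the greatest, so $x\le y\le\omega$. With $s=Q_{n-2}/Q_{n-1}\ge0$, the first factor in \eqref{eq:two} is
$$
\frac{x}{d+y-x}\cdot\frac{b+y+s}{a+s}\le\frac{\omega(b+\omega)}{ad}=\frac b{a^2d}\le\frac1a+\frac1d\le2 .
$$
For odd $n$ the second factor equals $1$, and \eqref{eq:two} follows. For even $n$ it is at most $h(\xi_{n-1})/h(\xi_n)$, and it suffices to bound this quotient by $3/2$. If $Q_{n-1}\ge2$, then $|\xi_{n-1}-\xi_n|\le1/6$ and \eqref{eq:h} applies. Otherwise $n=2$ and $u_1=a=1$, and the quotient is $h(1)/h(1/2)=(8b+12)/(6b+7)\le3/2$.
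\end{proof}

\section{Proofs of Theorems \ref{thm:n2} and \ref{thm:ab}}\label{sec:aper}

We first exclude the endpoints. A quasi-Sturmian word $\bw$ has a L\'evy constant \cite[Theorem 1.1]{BKL}. Apart from a finite prefix, it is the image of a Sturmian word under a morphism \cite[Proposition 8]{Ca}. As $\bw$ is aperiodic, at least two distinct letters occur in it infinitely often with bounded gaps. Changing the letters of a prefix one at a time and applying Lemma \ref{lem:K}, we get $\cL(\bw)>\ell_1$. In the same way, $\ell_a<\cL(\bw)<\ell_b$ if $\bw$ is written over $\{a,b\}$.

It remains to construct the words. Put $\lambda=e^\ell$. By \eqref{eq:JL},
\begin{equation}\label{eq:rat}
f_{U,V}(p/q)=\ell\quad\Longrightarrow\quad\Lambda(w)=\lambda^{|w|}\ \text{ for }w=w_{p/q}(U,V).
\end{equation}
We shall choose $U$ and $V$ so that $f_{U,V}$ takes the value $\ell$, but not at a rational point. Observe that all the quadratic units among the numbers $\lambda^m$, $m\in\Z\setminus\{0\}$, generate the same field. Indeed, if $\lambda^m$ and $\lambda^{m'}$ are two of them, then $\lambda^{mm'}$ is an irrational element of both fields.

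\begin{proof}[Proof of Theorem \ref{thm:n2}]
Let $b=2^t+1$, with $t$ odd and so large that $\ell_b>\ell$. By Lemma \ref{lem:cont}, there is $\theta\in(0,1)$ with $f_{1,bb}(\theta)=\ell$. By Lemma \ref{lem:compl}, it suffices to show that $\theta$ is irrational when $t$ is large.

By the observation above, the integers $m\neq0$ for which $\lambda^m$ is a quadratic unit of norm $(-1)^m$ form, together with $0$, a subgroup $m_0\Z$ of $\Z$. If it is trivial, then $\theta$ is irrational by \eqref{eq:rat}. So assume that $m_0\ge1$. Put $\eta=\lambda^{m_0}$ and $\epsilon=\varphi^{m_0}$, and let $\eta'$, $\epsilon'$ be their conjugates. Let $L_m=\Tr(M(1)^m)$ be the $m$-th Lucas number. Since $\eta\eta'=\epsilon\epsilon'$, the rational integer $D_n=\eta^n+\eta'^n-L_{m_0n}$ factors as
$$
D_n=\eta^{-n}(\eta^n-\epsilon^n)(\eta^n-\epsilon'^n).
$$

Let $\nu$ be a valuation of $\Q(\eta,\sqrt5)$ above $2$, and let $N$ be the order of the multiplicative group of its residue field. Let $\gamma$ be either of the units $\eta/\epsilon$ and $\eta/\epsilon'$. Since $\lambda>\varphi$, we have $|\gamma|>1$. If $n\ge1$ is not divisible by $8$ and has odd part $n'$, then $n$ divides $4Nn'$, and
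$$
\nu(\gamma^n-1)\le\nu(\gamma^{4Nn'}-1)=\nu(\gamma^{4N}-1)<\infty .
$$
The equality holds because $(\gamma^{4Nn'}-1)/(\gamma^{4N}-1)$ is a sum of an odd number of terms with residue $1$. Thus $\nu(D_n)$ is bounded on the integers $n\ge1$ not divisible by $8$. For all large $t$, it follows that
\begin{equation}\label{eq:eight}
2^t\mid D_n\quad\Longrightarrow\quad8\mid n .
\end{equation}

Take such a $t$ and suppose that $\theta=p/q$. The word $w=w_{p/q}(1,bb)$ has length $q+p$. By \eqref{eq:rat}, we have $q+p=m_0n$ and $T(w)=\eta^n+\eta'^n$ for some $n\ge1$. As $b\equiv1\pmod{2^t}$, we have $T(w)\equiv L_{q+p}\pmod{2^t}$. By \eqref{eq:eight}, $8$ divides $n$, and hence $q+p$.

The residue field of a prime of $\Q(\eta)$ above $3$ has $3$ or $9$ elements. Since $8\mid n$, we get $T(w)\equiv2\pmod3$. On the other hand, $3$ divides $b$, so $M(bb)$ is the identity modulo $3$ and $T(w)\equiv L_{q-p}\pmod3$. Modulo $3$, the Lucas sequence has period $8$, and
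$$
(L_0,L_2,L_4,L_6)\equiv(2,0,1,0).
$$
As $q-p$ is even, it must be divisible by $8$. So $8$ divides both $q+p$ and $q-p$, which contradicts $\gcd(p,q)=1$.
\end{proof}

For Theorem \ref{thm:ab} we use two pairs of words, for which the quadratic fields arising at rational slopes never coincide.

\begin{proof}[Proof of Theorem \ref{thm:ab}]
Put $d=b-a$ and fix a prime $\varpi\ge7$ with $\varpi\equiv3\pmod4$ and $\varpi\nmid d$. The semigroup generated by $M(a)$ and $M(b)$ in the finite group $\mathrm{GL}_2(\Z/\varpi^2\Z)$ is a group. It contains
$$
M(a)^{-1}M(b)=\mat10d1,\qquad M(b)M(a)^{-1}=\mat1d01,
$$
and therefore all of $\mathrm{SL}_2(\Z/\varpi^2\Z)$. Choose integers $x,y$ with $x^2+y^2\equiv-1\pmod\varpi$. There are words $u_1,v_1,u_2,v_2$ over $\{a,b\}$ such that
\begin{align*}
M(u_1)&\equiv\mat0{-1}10,& M(v_1)&\equiv\mat xyy{-x}&&\pmod\varpi,\\
M(u_2)&\equiv\mat200{1/2},& M(v_2)&\equiv\mat11\varpi{1+\varpi}&&\pmod{\varpi^2}.
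\end{align*}
Let $R$ be the greatest of their lengths and let $N_0$ be the order of $\mathrm{GL}_2(\Z/\varpi^2\Z)$. All these choices depend only on $a$ and $b$.

Let $\ell_a<\ell<\ell_b$ and $\delta=\min\{\ell-\ell_a,\ell_b-\ell\}$. By Lemma \ref{lem:K}, $2\delta\le\log(b/a)$. Let $N$ be the least multiple of $N_0$ exceeding $R\delta^{-1}\log(b/a)$, so that $N>2R$. For $i=1,2$, put
$$
U_i=a^Nu_i,\qquad V_i=b^Nv_i .
$$
Modulo $\varpi^2$, these words have the same matrices as $u_i$ and $v_i$. The proportion of letters $b$ in $U_i$, and that of letters $a$ in $V_i$, is at most $R/N<1/2$. Lemma \ref{lem:K} gives
$$
f_{U_i,V_i}(0)\le\ell_a+\frac RN\log\frac ba<\ell<\ell_b-\frac RN\log\frac ba\le f_{U_i,V_i}(1).
$$
By Lemma \ref{lem:cont}, there are $\theta_1,\theta_2\in(0,1)$ with $f_{U_i,V_i}(\theta_i)=\ell$.

Suppose that both are rational, and put $z_i=w_{\theta_i}(U_i,V_i)$. By \eqref{eq:rat} and the observation after it, $\Lambda(z_1)$ and $\Lambda(z_2)$ generate the same quadratic field $F$. Modulo $\varpi$, the matrices $M(U_1)$ and $M(V_1)$ anticommute and have square $-I$. The numbers of blocks $U_1$ and $V_1$ in $z_1$ are coprime, hence not both even. So $M(z_1)$ is congruent, up to sign, to $M(U_1)$, $M(V_1)$ or $M(U_1V_1)$, each of which has trace $0$ and determinant $1$ modulo $\varpi$. Thus $\Delta(z_1)\equiv-4$ is not a square modulo $\varpi$, and $\varpi$ is inert in $F$. Every nonzero norm from $F$ therefore has even $\varpi$-adic valuation. However, Lemma \ref{lem:comm} applied to $z_2$ shows that $\iota(U_2,V_2)$ is such a norm up to sign, while
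$$
\iota(U_2,V_2)\equiv(2-\tfrac12)^2\varpi\pmod{\varpi^2}
$$
has valuation $1$. This is a contradiction.

Hence some $\theta_i$ is irrational. The word $\bw=\bs_{\theta_i,0}(U_i,V_i)$ has L\'evy constant $\ell$. By Lemma \ref{lem:compl}, it is aperiodic and $p(n,\bw)\le n+2N+2R\le n+C/\delta$, where $C$ depends only on $a$ and $b$.
\end{proof}

\begin{rem}\label{rem:open}
If $\ell>\log\varphi$ and no positive integral power of $e^\ell$ is a quadratic unit, then $\ell$ is the L\'evy constant of a Sturmian word, by \cite{BKL} and \eqref{eq:rat}. For the remaining values of $\ell$, the congruence argument of Theorem \ref{thm:n2} does not extend to Sturmian words, whatever the alphabet. Indeed, $M(a)^{-1}M(b)$ has trace $2$. So, for any given modulus and all sufficiently divisible $m$, the Christoffel word $a^{m-1}b$ satisfies $T(a^{m-1}b)\equiv2\equiv\lambda^m+\lambda^{-m}$.
\end{rem}

\end{document}
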